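\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}

\title{The dimensions of the maximal associative subalgebras\\ of the Griess algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Griess algebra is a real commutative non-associative algebra of dimension $196884$ whose automorphism group is the Monster. Its maximal associative subalgebras were first studied by Meyer and Neutsch, whose conjecture that the largest of them have dimension $48$ was proved by Miyamoto.

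We determine all the dimensions that occur. The Griess algebra has a maximal associative subalgebra of dimension $k$ if and only if $2 \leq k \leq 46$ or $k = 48$, and for each $k$ with $2 \leq k \leq 46$ it has uncountably many. In particular, the conformal vector of the moonshine module is the sum of two indecomposable conformal vectors of central charge $12$. To exclude dimension $47$, we show that any $46$ mutually orthogonal Ising vectors of the moonshine module lie in a unique Virasoro frame.
\end{abstract}

\section{Introduction}

Griess \cite{Griess82} proved the existence of the Monster by building a commutative non-associative algebra on which it acts. In the version with an identity element, due to Conway \cite{Conway85} and to Frenkel, Lepowsky and Meurman \cite{FLM88}, this algebra $B$ has dimension $196884$ and is the weight two space of the moonshine vertex operator algebra $V^\natural$.

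Meyer and Neutsch \cite{MN93} began the study of the maximal associative subalgebras of $B$. They showed that these correspond to the decompositions of the identity into mutually orthogonal indecomposable idempotents. In terms of $V^\natural$, they are the ways of splitting the Virasoro algebra into commuting Virasoro algebras that cannot be split any further. In a Euclidean Jordan algebra, all such decompositions have the same number of terms. This fails in $B$, and the problem arises of deciding which numbers occur.

The upper end of the range is known. Meyer and Neutsch found a subalgebra of dimension $48$ and conjectured that none is larger. Miyamoto \cite{Miyamoto96} proved this using the unitary representations of the Virasoro algebra, and the subalgebras of dimension $48$ are spanned by the Virasoro frames that go back to Dong, Mason and Zhu \cite{DMZ94}. Dong, Li, Mason and Norton \cite{DLMN98} obtained subalgebras of dimension $24 + l$ from the Niemeier lattices whose root systems have $l$ components. Castillo-Ramirez \cite{CR13, CR15} treated the same problem for the Norton--Sakuma algebras and some other small Majorana algebras, where it is possible to compute all the idempotents. For $B$ itself, as far as we are aware, neither the least dimension nor the set of all dimensions has been determined.

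We show that this set is
\[
\{2, 3, \ldots, 46\} \cup \{48\}.
\]

Section \ref{sec:griess} contains the facts about $B$ that we need. In Section \ref{sec:construction}, we construct pairs of orthogonal idempotents $e_+$ and $e_-$ from a set of minimal vectors of the Leech lattice and an orthogonal matrix that is free to vary. In Section \ref{sec:primitive}, we prove that both idempotents are indecomposable for almost every choice of this matrix. We do not diagonalise their action on $B$. Instead, we turn the eigenvector equation into an equation in the weight three space of $V^\natural$, where it can be examined one lattice vector at a time.

Section \ref{sec:47} deals with dimension $47$. The central charges leave two possibilities, and we exclude both by modular invariance. In doing so, we prove that any $46$ mutually orthogonal Ising vectors can be completed to a Virasoro frame in exactly one way.

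Finally, in Section \ref{sec:dimensions}, we put these results together to obtain the classification, Theorem \ref{thm:main}. The examples of dimension at least $24$ are elementary. The substance of the theorem lies in the dimensions from $2$ to $23$ and in the gap at $47$. None of the proofs uses a computer.

\section{The Griess algebra}
\label{sec:griess}

\subsection{Preliminaries}

Throughout, $V = \bigoplus_{n \geq 0} V_n$ is the real form of the moonshine module that carries a positive definite invariant form $\langle \, , \, \rangle$ with $\langle \mathbf{1}, \mathbf{1} \rangle = 1$ \cite{FLM88, Miyamoto04}. It has $V_0 = \R\mathbf{1}$ and $V_1 = 0$, and its conformal vector $\omega$ has central charge $24$. We write $Y(u,z) = \sum_n u_{(n)} z^{-n-1}$.

\begin{defn}
The \emph{Griess algebra} is the space $B := V_2$ with the product $u \cdot v := \frac{1}{2} u_{(1)}v$.
\end{defn}

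The factor $\frac12$ does not change the isomorphism type, and it makes $\omega$ the identity. The product is commutative and satisfies $\langle u \cdot v, w \rangle = \langle u, v \cdot w \rangle$. We write $\ad_u$ for multiplication by $u$.

By \cite{Miyamoto96}, if $e \in B$ is an idempotent then the operators $L^e(n) := e_{(n+1)}$ satisfy the Virasoro relations with central charge $c(e) = 2 \langle e, e \rangle = 2\langle e, \omega \rangle$. The adjoint of $L^e(n)$ is $L^e(-n)$, so $V$ is a direct sum of unitary highest weight modules for this Virasoro algebra. By the theorem of Friedan, Qiu and Shenker \cite{FQS86}, if $e \neq 0$ then
\begin{equation}
\label{eq:fqs}
c(e) \geq 1 \quad \textrm{or} \quad c(e) \in \Big\{ 1 - \frac{6}{p(p+1)} \;\Big|\; p \geq 3 \Big\} = \Big\{ \frac12, \frac{7}{10}, \frac45, \frac67, \ldots \Big\}.
\end{equation}

\begin{defn}
For an idempotent $e \in B$, let $B_1^{(e)} := \{ y \in B \mid e \cdot y = y \}$. We call $e$ \emph{primitive} if $B_1^{(e)}$ is one-dimensional. Two idempotents are \emph{orthogonal} if their product is zero. An \emph{Ising vector} is an idempotent of central charge $\frac12$, and a \emph{Virasoro frame} is a set of $48$ mutually orthogonal Ising vectors.
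\end{defn}

The following lemma is standard. Part (ii) is our main tool.

\begin{lem}
\label{lem:weight3}
Let $e \in B$ be an idempotent.
\begin{enumerate}[(i)]
\item The eigenvalues of $\ad_e$ lie in $[0,1]$.
\item A vector $y \in B$ lies in $B_1^{(e)}$ if and only if $(\omega - e)_{(0)} y = 0$. In particular, $B_1^{(e)}$ is a subalgebra.
\item If $f$ is an idempotent orthogonal to $e$, then $f \cdot B_1^{(e)} = 0$, and the Virasoro algebras of $e$ and $f$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
If $y \in B$ then $L^e(1)y \in V_1 = 0$, and so
\[
\langle e_{(0)}y, e_{(0)}y \rangle = \langle y, [L^e(1), L^e(-1)] y \rangle = 4 \langle y, e \cdot y \rangle.
\]
Thus the self-adjoint operator $\ad_e$ is positive semidefinite and has the same kernel as $e_{(0)}|_B$. Applying this also to the idempotent $\omega - e$ gives (i) and the first part of (ii). The second part follows as $(\omega - e)_{(0)}$ is a derivation of $V$.

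In (iii), $\ad_{\omega - e}$ is the sum of the positive semidefinite operators $\ad_f$ and $\ad_{\omega - e - f}$, so its kernel lies in that of $\ad_f$. Finally, $e \cdot f = 0$ gives $e_{(0)}f = 0$ and $\langle e, f \rangle = \langle e, e \cdot f \rangle = 0$. Hence $e_{(n)}f = 0$ for all $n \geq 0$, and the two fields commute.
\end{proof}

\subsection{Associative subalgebras}

The next result is due to Meyer and Neutsch \cite{MN93}. We include its short proof, which also shows that a non-zero idempotent is primitive exactly when it is \emph{indecomposable}, that is, not a sum of two non-zero orthogonal idempotents.

\begin{prop}
\label{prop:criterion}
The maximal associative subalgebras of $B$ are precisely the spans of the sets $\{e_1, \ldots, e_k\}$ of mutually orthogonal primitive idempotents with $e_1 + \cdots + e_k = \omega$.
\end{prop}

\begin{proof}
Suppose that $e_1, \ldots, e_k$ are as stated. Their span is associative. Any associative subalgebra $U$ that contains them satisfies $U = \sum_i e_i \cdot U \subseteq \sum_i B_1^{(e_i)} = \sum_i \R e_i$, so their span is maximal.

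Conversely, let $U$ be an associative subalgebra. As $\langle u \cdot u, \omega \rangle = \langle u, u \rangle$, it acts faithfully on itself, and it does so by commuting self-adjoint operators. Hence $U \cong \R^k$ has a basis of mutually orthogonal idempotents $e_1, \ldots, e_k$. Suppose that $U$ is maximal. Then $\omega \in U$, so the $e_i$ have sum $\omega$. If $e_i$ is not primitive, let $u$ maximise $\langle u \cdot u, u \rangle$ on the unit sphere of $B_1^{(e_i)} \cap e_i^\perp$. Since $B_1^{(e_i)}$ is a subalgebra, the condition for a critical point gives $u \cdot u \in \R e_i + \R u$. Therefore $\R e_i + \R u$ is a two-dimensional algebra with identity, and so is associative. It is annihilated by the other $e_j$, by Lemma \ref{lem:weight3}(iii). Thus $U + \R u$ is associative, which contradicts maximality.
\end{proof}

\subsection{The Leech lattice}

Let $\Lambda$ be the Leech lattice and let $\h := \R \otimes \Lambda$, with inner product $( \, , \, )$. A vector $\alpha \in \Lambda$ is \emph{minimal} if $(\alpha, \alpha) = 4$. There is an orthonormal basis $\epsilon_1, \ldots, \epsilon_{24}$ of $\h$ for which the minimal vectors include
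\begin{equation}
\label{eq:minimal}
\sqrt{2}(\epsilon_a \pm \epsilon_b) \quad (a \neq b) \qquad \textrm{and} \qquad \frac{1}{\sqrt2} \sum_{a \in O} \pm \epsilon_a,
\end{equation}
where $O$ is an octad of the Golay code and the number of minus signs in the sum is even \cite[Chapter 4]{CS99}. The lines $\R \epsilon_a$ contain no minimal vector, because $2\epsilon_a$ has inner product $\pm\sqrt2$ with some vector of the second kind.

We recall the description of $B$ from \cite[Chapters 8--10]{FLM88}. There is a $C_2$-grading
\[
B = B^{\mathrm{u}} \oplus B^{\mathrm{t}}
\]
into an untwisted (even) part and a twisted (odd) part. The untwisted part lies in the lattice vertex operator algebra $V_\Lambda = \bigoplus_{\gamma \in \Lambda} M(1) \otimes \iota(\gamma)$. It is spanned by the vectors
\[
\omega_A := \frac12 \sum_{a=1}^{24} (A\epsilon_a)(-1)\, \epsilon_a(-1) \mathbf{1} \qquad \textrm{and} \qquad x_\alpha = x_{-\alpha} := \frac12 \big( \iota(\alpha) + \iota(-\alpha) \big),
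\]
where $A$ is a symmetric operator on $\h$, the vector $\alpha$ is minimal, and $\iota(-\alpha)$ is the image of $\iota(\alpha)$ under the standard lift of $-1$. The twisted part is $B^{\mathrm{t}} = \h \otimes T$, where $\dim T = 2^{12}$.

For a subspace $U \subseteq \h$, we write $P_U$ for the orthogonal projection onto $U$ and put $\omega_U := \omega_{P_U}$. Thus $\omega_\h = \omega$. We abbreviate $P_{\R\alpha}$ to $P_\alpha$. The products that we need are
\begin{equation}
\label{eq:products}
\begin{gathered}
\omega_A \cdot \omega_{A'} = \tfrac12 \omega_{AA' + A'A}, \qquad \omega_A \cdot x_\alpha = \tfrac14 (A\alpha, \alpha) x_\alpha, \\
x_\alpha \cdot x_\alpha = \omega_{\R\alpha}, \qquad x_\alpha \cdot x_\beta = 0 \textrm{ if } (\alpha, \beta) \in \{0, \pm 1\}, \\
\omega_A \cdot (h \otimes t) = \big( \tfrac14 Ah + \tfrac{1}{32} \tr(A) h \big) \otimes t .
\end{gathered}
\end{equation}
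We also need three products in weight three. For minimal vectors $\alpha$ and $\beta$, we have
\begin{equation}
\label{eq:zeromodes}
\begin{aligned}
(\omega_A)_{(0)} \iota(\alpha) &= (A\alpha)(-1)\, \iota(\alpha), \\
\iota(\alpha)_{(0)} \omega_A &= \big( \tfrac12 (A\alpha, \alpha)\alpha - A\alpha \big)(-1)\, \iota(\alpha), \\
\iota(\alpha)_{(0)} \iota(\beta) &= \pm \alpha(-1)\, \iota(\alpha + \beta) \quad \textrm{if } (\alpha, \beta) = -2.
\end{aligned}
\end{equation}
The first and third come directly from the definition of the vertex operators of $V_\Lambda$. The second follows from the first by skew-symmetry.

\begin{lem}
\label{lem:lines}
Let $\ell$ be a line in $\h$. If $\ell$ contains no minimal vector then $\omega_\ell$ is a primitive idempotent. If $\ell$ contains a minimal vector $\alpha$ then $\omega_\ell$ is the sum of the two orthogonal primitive idempotents $\frac12(\omega_\ell \pm x_\alpha)$.
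\end{lem}

\begin{proof}
By (\ref{eq:products}), $\omega_\ell$ is an idempotent whose $1$-eigenspace is $\R\omega_\ell$ in the first case and $\R \omega_\ell + \R x_\alpha$ in the second. In the second case, $\frac12(\omega_\ell \pm x_\alpha)$ are orthogonal idempotents. Their $1$-eigenspaces lie in that of $\omega_\ell$, by Lemma \ref{lem:weight3}(iii) with $f = \omega - \omega_\ell$, and so they are primitive.
\end{proof}

The idempotents $\frac12(\omega_\ell \pm x_\alpha)$ are the familiar Ising vectors of \cite{Conway85, DMZ94}.

\section{Construction}
\label{sec:construction}

For certain large subspaces $W \subseteq \h$, we will split $\omega_W$ into only two primitive idempotents.

\subsection{Configurations of minimal vectors}

\begin{defn}
\label{defn:configuration}
A \emph{configuration} on a subspace $W \subseteq \h$ consists of a set $\Phi$ of minimal vectors and an orthogonal decomposition $W = E \oplus E' \oplus E_0$, with $\dim E = \dim E' =: n$, such that
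\begin{enumerate}[(i)]
\item $(\alpha, \beta) \in \{0, \pm 1\}$ for all distinct $\alpha, \beta \in \Phi$;
\item $\sum_{\alpha \in \Phi} P_\alpha = P_W + P_{E_0}$;
\item each vector of $\Phi$ is orthogonal to $E$ or to $E'$;
\item either $E_0 = 0$ and $n \geq 6$, or $E_0$ is a line containing no minimal vector and $n \geq 9$.
\end{enumerate}
\end{defn}

By (ii), the span of $\Phi$ is $W$. By (iv), no minimal vector of $W$ is orthogonal to both $E$ and $E'$. Hence $\Phi$ is the disjoint union of the non-empty sets
\[
\Phi_E := \{ \alpha \in \Phi \mid P_E \alpha \neq 0 \} \quad \textrm{and} \quad \Phi_{E'} := \{ \alpha \in \Phi \mid P_{E'} \alpha \neq 0 \}.
\]

For $M \subseteq \{1, \ldots, 24\}$, let $\h_M$ denote the span of $\{ \epsilon_a \mid a \in M \}$.

\begin{prop}
\label{prop:configurations}
Suppose that $m$ is even with $12 \leq m \leq 24$, or that $m \in \{21, 23\}$. Then there is a set $M$ of size $m$ such that $\h_M$ admits a configuration.
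\end{prop}

\begin{proof}
Suppose that $m$ is even. Take any $M$ of size $m$, partition it into pairs $\{a,b\}$, and let $\Phi$ consist of the corresponding vectors $\sqrt2(\epsilon_a \pm \epsilon_b)$. This is an orthogonal basis of $\h_M$. We let $E$ be spanned by half of $\Phi$ and $E'$ by the other half, and put $E_0 = 0$.

Suppose that $m$ is odd. Let $M$ contain an octad $O$, and choose $i \in O$ and $j \in M \setminus O$. Partition $M' := (M \setminus O) \cup \{i\}$ into the pair $\{i,j\}$ and $(m-9)/2$ further pairs. The vectors $\sqrt2(\epsilon_a \pm \epsilon_b)$ given by all these pairs form an orthogonal basis of $\h_{M'}$. The rows of the Sylvester Hadamard matrix of order $8$ have zero or four minus signs, so by (\ref{eq:minimal}) they give an orthogonal basis of $\h_O$ consisting of minimal vectors. Let $\Phi$ be the union of these two bases and let $E_0 = \R\epsilon_i$. As $O \cap M' = \{i\}$, conditions (i) and (ii) hold.

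We take $E = \h_N$ and $E' = \h_{N'}$, where $M \setminus \{i\}$ is partitioned into $N$ and $N'$ as follows.
\begin{itemize}
\item If $m = 23$, then $N$ consists of $O \setminus \{i\}$ and two of the seven further pairs, and $N'$ consists of $j$ and the other five.
\item If $m = 21$, then $N$ consists of $O \setminus \{i\}$, the point $j$ and one of the six further pairs, and $N'$ consists of the other five.
\end{itemize}
Then $|N| = |N'|$ is $11$ or $10$ respectively, and the support of each vector of $\Phi$ misses $N$ or $N'$. Thus (iii) and (iv) hold.
\end{proof}

\subsection{A family of idempotents}

Fix a configuration on $W$. For an isometry $Q : E \rightarrow E'$, let $Z$ be the operator on $\h$ that acts as $Q$ on $E$, as $Q^{-1}$ on $E'$ and as zero on $(E \oplus E')^\perp$. Then $Z$ is symmetric, $\tr(Z) = 0$ and $Z^2 = P_W - P_{E_0}$. Moreover, $(Z\alpha, \alpha) = 0$ for all $\alpha \in \Phi$, by Definition \ref{defn:configuration}(iii). We put
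\begin{equation}
\label{eq:idempotents}
d := \frac{1}{\sqrt2} \Big( \omega_Z + \sum_{\alpha \in \Phi} x_\alpha \Big) \qquad \textrm{and} \qquad e_\pm := \frac12 (\omega_W \pm d).
\end{equation}

\begin{prop}
\label{prop:idempotents}
For every $Q$, the vectors $e_+$ and $e_-$ are orthogonal idempotents with sum $\omega_W$. Each has central charge $\frac12 \dim W$.
\end{prop}

\begin{proof}
By (\ref{eq:products}), we have $\omega_W \cdot d = d$ and
\[
2\, d \cdot d = \omega_{Z^2} + \frac12 \sum_{\alpha \in \Phi} (Z\alpha, \alpha) x_\alpha + \sum_{\alpha \in \Phi} \omega_{\R\alpha} = (\omega_W - \omega_{E_0}) + (\omega_W + \omega_{E_0}) = 2 \omega_W .
\]
This gives the first claim. The second follows from $2\langle \omega_A, \omega \rangle = \tr(A)$ and $\langle x_\alpha, \omega \rangle = 0$.
\end{proof}

\section{The idempotents $e_+$ and $e_-$}
\label{sec:primitive}

The isometries from $E$ to $E'$ form a copy of the orthogonal group $O(n)$, which we equip with Haar measure.

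\begin{thm}
\label{thm:primitive}
For any configuration and almost every $Q$, both $e_+$ and $e_-$ are primitive.
\end{thm}

\subsection{Generic isometries}

For a minimal vector $\gamma$, let $N(\gamma)$ be the span of $\{ \alpha \in \Phi \mid (\alpha, \gamma) = \pm 2 \}$.

\begin{defn}
\label{defn:generic}
The isometry $Q$ is \emph{generic} if
\begin{enumerate}[(i)]
\item $Z\gamma \notin \R\gamma + N(\gamma)$ for every minimal vector $\gamma \in W$;
\item $(Z\alpha, \beta) \neq \pm \sqrt2 (\alpha, \beta)$ for all $\alpha \in \Phi_E$ and $\beta \in \Phi_{E'}$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:generic}
Almost every isometry $Q$ is generic.
\end{lem}

\begin{proof}
There are finitely many conditions, so we may consider them one at a time. Note that if $0 \neq v \in E$ then $Qv$ is uniformly distributed on a sphere in $E'$, and the same holds for $Q^{-1}$ with $E$ and $E'$ interchanged.

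Let $\gamma \in W$ be minimal. By Definition \ref{defn:configuration}(ii),
\[
\dim N(\gamma) \leq \sum_{\alpha \in \Phi} \frac{(\alpha, \gamma)^2}{4} = \sum_{\alpha \in \Phi} (P_\alpha \gamma, \gamma) = 4 + (P_{E_0}\gamma, \gamma).
\]
The right hand side equals $4$ if $E_0 = 0$, and is otherwise less than $8$ because $\gamma \notin E_0$. Thus $\R\gamma + N(\gamma)$ has dimension at most $5$ or at most $8$ respectively, which in both cases is less than $n$. Interchanging $E$ and $E'$ if necessary, we may assume that $P_E\gamma \neq 0$. If (i) fails for $\gamma$, then $QP_E\gamma = P_{E'}Z\gamma$ lies in $P_{E'}(\R\gamma + N(\gamma))$. This is a proper subspace of $E'$ that does not depend on $Q$, so the failure has probability zero.

In (ii), we have $(Z\alpha, \beta) = (QP_E\alpha, P_{E'}\beta)$, where both projections are non-zero. This takes any given value with probability zero.
\end{proof}

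\subsection{The $1$-eigenspace}

In this subsection, $Q$ is generic and $e$ is either of $e_+$ and $e_-$. Thus
\[
e = \omega_J + \sigma \sum_{\alpha \in \Phi} x_\alpha, \qquad \textrm{where } \sigma = \pm \frac{1}{2\sqrt2} \textrm{ and } J = \frac12 P_W + \sigma Z.
\]
Note that $(J\alpha, \alpha) = 2$ for all $\alpha \in \Phi$. As $e \in B^{\mathrm{u}}$, the space $B_1^{(e)}$ is the sum of its intersections with $B^{\mathrm{u}}$ and $B^{\mathrm{t}}$.

\begin{prop}
\label{prop:twisted}
We have $B_1^{(e)} \cap B^{\mathrm{t}} = 0$.
\end{prop}

\begin{proof}
Let $y$ lie in this intersection. Lemma \ref{lem:weight3}(iii), with $f = \omega - \omega_W$, gives $\omega_W \cdot y = y$. It follows that $d \cdot y = \pm y$. By (\ref{eq:products}), the eigenvalues of $\omega_W$ on $B^{\mathrm{t}}$ are at most $\frac14 + \frac{1}{32}\dim W$, and so $y = 0$ unless $W = \h$.

Suppose that $W = \h$. Then $\dim W$ is even, so $E_0 = 0$, and $u := \sum_{\alpha \in \Phi} x_\alpha$ satisfies $u \cdot u = \omega$. Applying Lemma \ref{lem:weight3}(i) to the idempotent $\frac12(\omega + u)$ shows that $\ad_u$ has norm at most $1$. As $\tr(Z) = 0$, multiplication by $\omega_Z$ has norm $\frac14$ on $B^{\mathrm{t}}$. The norm of $\ad_d$ on $B^{\mathrm{t}}$ is therefore at most $\frac{5}{4\sqrt2} < 1$, and again $y = 0$.
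\end{proof}

\begin{prop}
\label{prop:support}
Suppose that $y = \omega_A + \sum_{\gamma} t_\gamma x_\gamma$ lies in $B_1^{(e)}$, where the sum runs over the minimal vectors up to sign. Then $t_\gamma = 0$ for all $\gamma \notin \pm\Phi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:weight3}(ii),
\begin{equation}
\label{eq:key}
\Big( \omega_{I-J} - \sigma \sum_{\alpha \in \Phi} x_\alpha \Big)_{(0)} y = 0.
\end{equation}
Let $\gamma \notin \pm\Phi$ be minimal, and consider the component of (\ref{eq:key}) in $M(1) \otimes \iota(\gamma)$. It has the form $v(-1)\iota(\gamma)$ with $v \in \h$, and we compute $v$ from (\ref{eq:zeromodes}).

The term $\omega_{I-J}$ contributes $\frac12 t_\gamma (I - J)\gamma$. For $\alpha \in \pm\Phi$, the operator $\iota(\alpha)_{(0)}$ contributes only through the component of $y$ in $M(1) \otimes \iota(\gamma - \alpha)$. As $\gamma \neq \alpha$, this component vanishes unless $\gamma - \alpha$ is minimal. In that case, $(\alpha, \gamma) = 2$ and the contribution is a multiple of $\alpha$. Since $v = 0$, we obtain
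\[
t_\gamma (I - J)\gamma \in N(\gamma).
\]

Suppose that $t_\gamma \neq 0$. Both $N(\gamma)$ and the image of $J$ lie in $W$, so $\gamma \in W$. Then $(I - J)\gamma = \frac12\gamma - \sigma Z\gamma$, and hence $Z\gamma \in \R\gamma + N(\gamma)$. This contradicts Definition \ref{defn:generic}(i).
\end{proof}

\begin{prop}
\label{prop:untwisted}
We have $B_1^{(e)} \cap B^{\mathrm{u}} = \R e$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:support}, a vector in this intersection has the form $y = \omega_A + \sum_{\alpha \in \Phi} t_\alpha x_\alpha$. We now take the component of (\ref{eq:key}) in $M(1) \otimes \iota(\alpha)$ for $\alpha \in \Phi$. By Definition \ref{defn:configuration}(i), $\alpha$ is not a sum of two vectors of $\pm\Phi$. Thus only the first two products in (\ref{eq:zeromodes}) contribute, and they give
\[
t_\alpha (\alpha - J\alpha) - \sigma \Big( \frac12 (A\alpha, \alpha)\alpha - A\alpha \Big) = 0.
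\]
Taking the inner product with $\alpha$ gives $\sigma(A\alpha, \alpha) = 2t_\alpha$. Substituting this back, we find that
\begin{equation}
\label{eq:proportional}
\sigma A\alpha = t_\alpha J\alpha \quad \textrm{for all } \alpha \in \Phi.
\end{equation}

As $A$ and $J$ are symmetric, (\ref{eq:proportional}) implies that $(t_\alpha - t_\beta)(J\alpha, \beta) = 0$ for all $\alpha, \beta \in \Phi$. If $\alpha \in \Phi_E$ and $\beta \in \Phi_{E'}$, then
\[
(J\alpha, \beta) = \frac12(\alpha, \beta) + \sigma (Z\alpha, \beta) \neq 0
\]
by Definition \ref{defn:generic}(ii), and so $t_\alpha = t_\beta$. Hence all the $t_\alpha$ are equal, say to $\lambda\sigma$.

It follows that $y - \lambda e = \omega_{A'}$, where $A' := A - \lambda J$. By (\ref{eq:proportional}), the symmetric operator $A'$ vanishes on $\Phi$ and therefore on $W$. Then $e \cdot \omega_{A'} = 0$ by (\ref{eq:products}). As $\omega_{A'} \in B_1^{(e)}$, we conclude that $y = \lambda e$.
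\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
By Lemma \ref{lem:generic}, we may assume that $Q$ is generic. Propositions \ref{prop:twisted} and \ref{prop:untwisted} then show that $B_1^{(e)} = \R e$ for both $e = e_+$ and $e = e_-$.
\end{proof}

\section{Subalgebras of dimension $47$}
\label{sec:47}

We prove the following two results.

\begin{thm}
\label{thm:46}
Let $e_1, \ldots, e_{46} \in B$ be mutually orthogonal Ising vectors and let $e := \omega - \sum_i e_i$. Then $\dim B_1^{(e)} = 2$, and $e_1, \ldots, e_{46}$ lie in a unique Virasoro frame.
\end{thm}

\begin{thm}
\label{thm:47}
The Griess algebra has no maximal associative subalgebra of dimension $47$.
\end{thm}

\subsection{Branching functions}

Here we work with the complexification $V_\C$. We let $\tau$ lie in the upper half plane and put $q = \exp(2\pi \mathrm{i} \tau)$.

If $c$ belongs to the discrete series in (\ref{eq:fqs}), then the simple Virasoro vertex operator algebra $L(c,0)$ is rational and $C_2$-cofinite \cite{DMZ94, Wang93, DLM00}. Under $\tau \mapsto -1/\tau$, the characters of its irreducible modules $L(c,h)$ transform by a real symmetric matrix $S^{c}$ whose square is the identity. We use the following values, for which see \cite[Chapter 10]{DMS97}.
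\begin{itemize}
\item For $c = \frac12$, the weights $h$ are $0$, $\frac12$ and $\frac{1}{16}$. In this order,
\[
S^{1/2} = \frac12 \begin{pmatrix} 1 & 1 & \sqrt2 \\ 1 & 1 & -\sqrt2 \\ \sqrt2 & -\sqrt2 & 0 \end{pmatrix}.
\]
\item For $c = \frac{7}{10}$, all the weights lie in $\frac{1}{80}\Z$.
\item For $c = \frac45$, the integral weights are $0$ and $3$. There is also a weight $\frac23$, and
\[
S^{4/5}_{2/3,\,0} = S^{4/5}_{2/3,\,3} = \frac{2}{\sqrt{15}} \sin\frac{\pi}{5} > 0.
\]
\end{itemize}

Let $e_1, \ldots, e_k \in B$ be mutually orthogonal non-zero idempotents with central charges $c_i < 1$, and let $e := \omega - \sum_i e_i$, which may be zero. By unitarity, the $e_i$ generate a subalgebra $F \cong \bigotimes_i L(c_i, 0)$ of $V_\C$. Its irreducible modules are the tensor products $L(h) := \bigotimes_i L(c_i, h_i)$, where $h = (h_1, \ldots, h_k)$, and we have
\[
V_\C = \bigoplus_h L(h) \otimes K_h,
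\]
where $K_h$ is the space of highest weight vectors of weight $h$. The eigenvalues of $L^e(0)$ on $K_h$ are non-negative and lie in $-\sum_i h_i + \Z$. The \emph{branching function}
\[
b_h(\tau) := \tr_{K_h}\, q^{L^e(0) - c(e)/24}
\]
is holomorphic on the upper half plane, by comparison with the character of $V$.

The next lemma is a known type of consequence of Zhu's theorem; compare \cite{KM15}. We give the proof to make clear that nothing is assumed about the commutant of $F$.

\begin{lem}
\label{lem:branching}
Let $S := S^{c_1} \otimes \cdots \otimes S^{c_k}$. Then $b_h(-1/\tau) = \sum_{h'} S_{h,h'}\, b_{h'}(\tau)$.
\end{lem}

\begin{proof}
For $v \in F$, let $\chi_V(v, \tau)$ and $\chi_h(v, \tau)$ be Zhu's trace functions of the zero mode of $v$ on $V_\C$ and on $L(h)$. Then
\[
\chi_V(v, \tau) = \sum_h b_h(\tau) \chi_h(v, \tau).
\]
The algebra $V_\C$ is rational and $C_2$-cofinite, it is its own only irreducible module \cite{Dong94, DLM00}, and its character $j(\tau) - 744$ is modular invariant. Suppose that $v$ has weight $w$ in Zhu's grading, which is the same whether it is computed in $F$ or in $V_\C$. Zhu's theorem \cite{Zhu96}, applied to $V_\C$ and to the factors of $F$, states that
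\[
\chi_V(v, -1/\tau) = \tau^w \chi_V(v, \tau) \quad \textrm{and} \quad \chi_h(v, -1/\tau) = \tau^w \sum_{h'} S_{h,h'} \chi_{h'}(v, \tau).
\]
Hence, for all $v \in F$,
\begin{equation}
\label{eq:traces}
\sum_{h'} \Big( \sum_h b_h(-1/\tau) S_{h,h'} - b_{h'}(\tau) \Big) \chi_{h'}(v, \tau) = 0.
\end{equation}
The top levels of the $L(h)$ are pairwise inequivalent one-dimensional modules for the Zhu algebra of $F$. We may therefore choose $v_h \in F$ whose zero mode acts as $1$ on the top level of $L(h)$ and as $0$ on the others. Once each column is divided by the leading power of $q$ in the character of $L(h')$, the matrix $(\chi_{h'}(v_h, \tau))_{h,h'}$ tends to the identity as $\mathrm{Im}(\tau) \rightarrow \infty$. Thus the brackets in (\ref{eq:traces}) vanish when $\mathrm{Im}(\tau)$ is large, and so they vanish identically. The result follows as $S$ is symmetric and $S^2 = 1$.
\end{proof}

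\subsection{Completing a Virasoro frame}

We use Dedekind's function $\eta(\tau)$ and the theta functions
\[
\theta_3(\tau) = \sum_{n \in \Z} q^{n^2/2} \quad \textrm{and} \quad \theta_4(\tau) = \sum_{n \in \Z} (-1)^n q^{n^2/2},
\]
which satisfy $\theta_3(\tau)\theta_4(\tau) = \theta_4(2\tau)^2$. Modulo $\pm 1$, the group $\Gamma(2)$ is generated by $\tau \mapsto \tau + 2$ and its conjugate under $\tau \mapsto -1/\tau$. It has three cusps $\infty$, $0$ and $1$, at which we measure orders of vanishing in $q^{1/2}$. A non-zero modular form of weight $4$ for $\Gamma(2)$ has exactly two zeros, counted with multiplicity and including the cusps. The forms $\theta_4^4$ and $\theta_3^4$ have weight $2$, and their only zeros are simple zeros at $0$ and $1$ respectively.

The argument below is similar in spirit to H\"ohn's determination of the characters of self-dual vertex operator superalgebras \cite{Hoehn96}.

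\begin{proof}[Proof of Theorem \ref{thm:46}]
We have $c(e) = 1$, so $\eta b_h$ is a series in non-negative powers of $q$ with exponents in $-\sum_i h_i + \Z$. For a subset $X \subseteq \{1, \ldots, 46\}$ with complement $X^c$, define
\[
f_X := \eta \sum_{h \in \{0, \frac12\}^{46}} (-1)^{2\sum_{i \in X} h_i}\, b_h \qquad \textrm{and} \qquad g_X := 2^{|X|/2}\, \eta \sum_h b_h,
\]
where the second sum runs over those $h$ for which $\{ i \mid h_i = \frac{1}{16} \} = X$. The matrix $S^{1/2}$ fixes $(1,1,0)$ and sends $(1,-1,0)$ to $(0,0,\sqrt2)$. Lemma \ref{lem:branching} and the form of the exponents therefore give
\begin{equation}
\label{eq:transform}
f_X(-1/\tau) = \sqrt{-\mathrm{i}\tau}\; g_X(\tau) \qquad \textrm{and} \qquad f_X(\tau + 1) = f_{X^c}(\tau).
\end{equation}

Let $a, a' \in \{0, \ldots, 7\}$ be the residues of $-|X|$ and $-|X^c|$ modulo $8$. Then $a + a' \equiv -46 \equiv 2 \pmod 8$. The exponents of $g_X$ are non-negative and lie in $-\frac{|X|}{16} + \frac12\Z$, and similarly for $g_{X^c}$. Thus
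\[
f_X \in \C[[q^{1/2}]], \qquad g_X \in q^{a/16}\,\C[[q^{1/2}]], \qquad g_{X^c} \in q^{a'/16}\,\C[[q^{1/2}]].
\]
In particular, $f_X^8$ and $g_X^8$ are invariant under $\tau \mapsto \tau + 2$. By (\ref{eq:transform}), $f_X^8$ is a modular form of weight $4$ for $\Gamma(2)$ that vanishes to order at least $a$ at the cusp $0$ and to order at least $a'$ at the cusp $1$.

If $f_X \neq 0$, it follows that $a + a' = 2$ and that $f_X^8$ is a constant multiple of $\theta_4^{4a}\theta_3^{4a'}$. Hence every $f_X$ is a constant multiple of one of $\theta_3(\tau)$, $\theta_4(2\tau)$ and $\theta_4(\tau)$. Writing $0$ for the weight $(0, \ldots, 0)$, we have $\eta b_0 = 2^{-46} \sum_X f_X$. There are therefore constants $\lambda$, $\mu$ and $\nu$ such that
\begin{align*}
\eta b_0 &= \lambda\, \theta_3(\tau) + \mu\, \theta_4(\tau) + \nu\, \theta_4(2\tau) \\
&= (\lambda + \mu + \nu) + 2(\lambda - \mu)q^{1/2} - 2\nu q + 2(\lambda + \mu)q^2 + \cdots .
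\end{align*}

On the other hand, $K_0$ contains the vacuum and has no vectors of weight one. Its weight two part is the common kernel of the $\ad_{e_i}$, which is the complexification of $B_1^{(e)}$ by Lemma \ref{lem:weight3}(iii). If $D := \dim B_1^{(e)}$ then
\[
\eta b_0 = (1 - q - q^2 + \cdots)(1 + Dq^2 + \cdots) = 1 - q + (D-1)q^2 + \cdots .
\]
Comparing coefficients gives $\nu = \frac12$, then $\lambda + \mu = \frac12$, and finally $D = 2$.

Thus $B_1^{(e)}$ is a two-dimensional algebra with identity $e$. It is associative, so it is spanned by two orthogonal idempotents, as in the proof of Proposition \ref{prop:criterion}. Their central charges have sum $1$, and so both are Ising vectors by (\ref{eq:fqs}). They complete $e_1, \ldots, e_{46}$ to a Virasoro frame. The members of any Virasoro frame have sum $\omega$, as the complement of their sum has central charge zero. Hence any two Ising vectors that complete the frame lie in $B_1^{(e)}$, and the completion is unique.
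\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:47}]
Suppose for contradiction that $\omega$ is the sum of mutually orthogonal primitive idempotents $e_1, \ldots, e_{47}$, with central charges $c_1 \leq \cdots \leq c_{47}$. Then $\sum_i (c_i - \frac12) = \frac12$. By (\ref{eq:fqs}), each term of this sum is $0$, $\frac15$, $\frac{3}{10}$ or at least $\frac{5}{14}$. The list of central charges is therefore
\[
\Big( \frac12, \ldots, \frac12, 1 \Big) \qquad \textrm{or} \qquad \Big( \frac12, \ldots, \frac12, \frac{7}{10}, \frac45 \Big).
\]
In the first case, $e_{47}$ is not primitive, by Theorem \ref{thm:46}.

In the second case, we apply Lemma \ref{lem:branching} to all $47$ idempotents. Here $e = 0$, so $b_h$ is a non-negative integer, which is zero unless $\sum_i h_i \in \Z$. Write $h = (u, s)$ with $s = h_{47}$, and write $S = S' \otimes S^{4/5}$. The vector $b = (b_h)$ satisfies $Sb = b$, and hence $(S' \otimes 1)b = (1 \otimes S^{4/5})b$. The entry of this equation indexed by $(0, \frac23)$ reads
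\[
\sum_u S'_{0,u}\, b_{(u, 2/3)} = S^{4/5}_{2/3,\,0}\, b_{(0,0)} + S^{4/5}_{2/3,\,3}\, b_{(0,3)}.
\]
The right hand side is positive, as $b_{(0,0)} = 1$. However, all the entries of $u$ lie in $\frac{1}{80}\Z$, so the sum of the entries of $(u, \frac23)$ is never an integer. The left hand side is therefore zero, which is a contradiction. The theorem now follows from Proposition \ref{prop:criterion}.
\end{proof}

\section{The possible dimensions}
\label{sec:dimensions}

\begin{thm}
\label{thm:main}
The Griess algebra has a maximal associative subalgebra of dimension $k$ if and only if $2 \leq k \leq 46$ or $k = 48$. For each $k$ with $2 \leq k \leq 46$, these subalgebras fall into uncountably many orbits under the Monster.
\end{thm}

\begin{proof}
We use Proposition \ref{prop:criterion} throughout. As $\omega$ is not primitive, we have $k \geq 2$. Miyamoto's bound $k \leq 48$ follows from (\ref{eq:fqs}), and $k \neq 47$ by Theorem \ref{thm:47}.

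For existence, we first consider a coordinate subspace $U$ of even dimension $r$. It has an orthogonal basis of minimal vectors, by (\ref{eq:minimal}). Let $0 \leq s \leq r - 2$ and keep $s$ vectors of this basis. Their orthogonal complement in $U$ has dimension at least $2$, and there are only finitely many minimal vectors. This complement can therefore be written, in uncountably many ways, as an orthogonal sum of lines that contain no minimal vector. By Lemma \ref{lem:lines} and (\ref{eq:products}), each choice expresses $\omega_U$ as a sum of $r + s$ mutually orthogonal primitive idempotents. Taking $U = \h$ gives uncountably many examples for each $k$ with $24 \leq k \leq 46$. Keeping all $24$ basis vectors gives $k = 48$.

Now let $W = \h_M$ be as in Proposition \ref{prop:configurations} and let $r = 24 - m$. By Proposition \ref{prop:idempotents} and Theorem \ref{thm:primitive}, there are uncountably many ways of writing $\omega_W$ as a sum of two orthogonal primitive idempotents. Using the coordinate lines, we can write $\omega_{W^\perp}$ as a sum of $r$ mutually orthogonal primitive idempotents. If $r$ is even and positive, the previous paragraph allows any number from $r$ to $2r - 2$. By (\ref{eq:products}), all of these are orthogonal to $e_+$ and $e_-$. We obtain the following values of $k$.

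\begin{center}
\def\arraystretch{1.5}
\begin{tabular}{c|cccccccc}
$m$ & $24$ & $23$ & $22$ & $21$ & $20$ & $18$ & $16$ & $12$ \\ \hline
$r$ & $0$ & $1$ & $2$ & $3$ & $4$ & $6$ & $8$ & $12$ \\
$k$ & $2$ & $3$ & $4$ & $5$ & $6, 7, 8$ & $8, \ldots, 12$ & $10, \ldots, 16$ & $14, \ldots, 24$
\end{tabular}
\end{center}

This covers every $k$ with $2 \leq k \leq 24$. An associative subalgebra contains only finitely many idempotents, so for each $k$ with $2 \leq k \leq 46$ we have found uncountably many distinct subalgebras. As the Monster is finite, they lie in uncountably many orbits.
\end{proof}

\end{document}
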